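\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{application}[theorem]{Application}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand*{\st}{\mathrm{st}}
\newcommand*{\ul}[1]{\underline{#1}}
\newcommand*{\EHA}{\mathsf{E\text{-}HA}^\omega}
\newcommand*{\EPA}{\mathsf{E\text{-}PA}^\omega}
\newcommand*{\EPRA}{\mathsf{E\text{-}PRA}^\omega}
\newcommand*{\IN}{\mathsf{IN}}
\newcommand*{\CN}{\mathsf{CN}}
\newcommand*{\EL}{\mathsf{EL}}
\newcommand*{\W}{\mathsf{W}}
\newcommand*{\WKL}{\mathsf{WKL}}
\newcommand*{\SC}{\mathsf{SC}}
\newcommand*{\SCA}{\mathsf{SCA}}
\newcommand*{\MP}{\mathsf{MP}}
\newcommand*{\IP}{\mathsf{IP}}
\newcommand*{\mAC}{\mathsf{mAC}^\omega}
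\newcommand*{\Rw}{\mathsf{R}^\omega}
\newcommand*{\Iw}{\mathsf{I}^\omega}
\newcommand*{\Mw}{\mathsf{M}^\omega}
\newcommand*{\MAJ}{\mathsf{MAJ}^\omega}
\newcommand*{\fst}{\forall^{\st}}
\newcommand*{\est}{\exists^{\st}}
\newcommand*{\mfst}{\tilde\forall^{\st}}
\newcommand*{\mest}{\tilde\exists^{\st}}
\newcommand*{\maj}{\leq^*}
\newcommand*{\T}{\mathcal T}
\newcommand*{\M}{\mathfrak M}
\newcommand*{\res}{{\upharpoonright}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The second-order theories of the bounded functional interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine exactly which sentences of second-order arithmetic are provable, about the standard objects, in nonstandard arithmetic with majorisability.

  For Dinis and Gaspar's intuitionistic theory they are axiomatised by weak K\"onig's lemma, Markov's principle, an independence of premises and a Brouwerian principle of semicontinuous choice. For Ferreira and Gaspar's classical theory they are axiomatised by weak K\"onig's lemma alone, with full or with restricted induction. The standard bounded functional interpretations have the same second-order theories.

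  As applications, Harrington's conservation theorem extends to all the classical nonstandard principles, any second-order axioms can be combined with those principles without a gain in strength, and we find the exact price of second-order transfer.
\end{abstract}

\section{Introduction}

The bounded functional interpretations~\cite{FO,Ferreira} extract bounds from proofs that use uniformity principles in all finite types. These principles are false in the set-theoretic type structure, but they are useful: principles of this kind replace compactness and saturation arguments in proof mining~\cite{FLP,KNW}. They can be read as principles of nonstandard arithmetic, which gives two theories:
\begin{enumerate}
  \item Dinis and Gaspar's intuitionistic theory~\cite{DG}, here called $\IN$;
  \item Ferreira and Gaspar's classical theory~\cite{FG}, here called $\CN$, with its fragment $\CN_0$ with restricted induction.
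\end{enumerate}
The soundness theorems control the $\forall\exists$ sentences that these theories prove about standard objects. They do not say which other theorems of analysis follow from the nonstandard principles, nor whether those principles amount to more than compactness. We answer this for all sentences $A$ of second-order arithmetic. Writing $A^\st$ for the relativisation of $A$ to standard objects, our results are the following.
\begin{enumerate}
  \item $\IN \vdash A^\st$ if and only if $A$ is provable in an explicit second-order theory, \emph{semicontinuous analysis} (theorem~\ref{t:int}). Its main axiom is a choice principle whose simplest case says: if $\forall\alpha\,\exists n\,A(\alpha,n)$, then some $n$ with $A(\alpha,n)$ is bounded by a lower semicontinuous function of $\alpha$. So $\IN$, which has no continuity axiom, proves a variant of Brouwer's continuity principle.
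  \item $\CN_0 \vdash A^\st$ if and only if $\WKL_0 \vdash A$, and likewise for $\CN$ and $\WKL_0$ with full induction (theorem~\ref{t:cl}).
  \item The standard theories of Ferreira and Oliva~\cite{FO} and of Ferreira~\cite{Ferreira} have the same second-order consequences as $\IN$ and $\CN$ respectively (theorem~\ref{t:standard}).
  \item Transfer with function parameters is inconsistent with majorisability~\cite{FG,DG}. Over $\CN$, second-order transfer without parameters is conservative, and with number parameters it adds exactly parameter-free comprehension (theorem~\ref{t:transfer}).
\end{enumerate}

The closest earlier work is of three kinds.
\begin{enumerate}
  \item Dinis and Ferreira~\cite{DF} interpret weak K\"onig's lemma in nonstandard arithmetic and recover Friedman's $\Pi^0_2$ conservation theorem. Engr\'acia and Ferreira~\cite{EF} extend the bounded interpretation to the double negation shift by bar recursion.
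  \item Conservation over $\WKL_0$ for all second-order sentences is known
  \begin{enumerate}
    \item for nonstandard arithmetic without higher types, by work of Tanaka~\cite{Tanaka} and Keisler~\cite{Keisler};
    \item for higher-type principles that hold in the continuous functionals, such as the existence of the fan functional~\cite{Kohlenbach}.
  \end{enumerate}
  Our principles fail in the continuous functionals, because the fan functional has no majorant.
  \item Troelstra~\cite{Troelstra} and Van Oosten~\cite{Oosten} axiomatise Kleene's and Lifschitz's function realisabilities by continuity principles. There the realisers are second-order objects from the start, whereas ours have all finite types.
\end{enumerate}

The observation behind the proofs is that a majorant matters to a second-order formula only through its values at countably many arguments, and that monotonicity takes the place of continuity in recovering the rest. Those arguments are modelled on Scott's step functions~\cite{Scott}. The classical proof follows the plan of Kreisel's theorem on G\"odel's interpretation in the continuous functionals~\cite{Kreisel}. We do not treat the bounded modified realisability of~\cite{DG}.

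\section{Framework}

We write $\EHA$ and $\EPA$ for extensional Heyting and Peano arithmetic in all finite types, and $\EPRA$ for the fragment of $\EPA$ with quantifier-free induction and only the recursor of type~$0$. Underlined letters are possibly empty tuples. Every type has the form $\ul\sigma \to 0$, that is $\sigma_1 \to \cdots \to \sigma_r \to 0$ with $r \geq 0$.

\begin{definition}[\cite{Bezem,Howard}]
  \emph{Strong majorisability} at type $\ul\sigma \to 0$ is given, in uncurried form, by
  \begin{equation}\label{e:maj}
    a \maj b \ \leftrightarrow\ \forall \ul u,\ul v\,(\ul u \maj \ul v \to a\ul u \leq b\ul v \wedge b\ul u \leq b\ul v).
  \end{equation}
  We call $a$ \emph{monotone} if $a \maj a$. The quantifiers $\tilde\forall$ and $\tilde\exists$ range over monotone objects.
\end{definition}

The relation $\maj$ is transitive and preserved by application, and $a \maj b$ implies that $b$ is monotone. At type~$1$, if $y \leq z$ pointwise, then $y \maj z^{\mathrm M}$, where $z^{\mathrm M}n := \max_{i \leq n} zi$.

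\begin{definition}[\cite{DG,FG}]
  Add a predicate $\st$ at each type. Formulas without $\st$ are \emph{internal} and are denoted by $\phi,\psi,\delta$, while $\Phi,\Psi$ denote arbitrary formulas. The \emph{standardness axioms} say that closed terms are standard, and that the standard objects are closed under equality, under application and downwards under $\maj$. \emph{External induction} is induction over the standard numbers for arbitrary formulas. Consider the principles below, in which the variables may be tuples.
  \begin{align*}
    \mAC&: & &\mfst x\,\mest y\,\Phi \to \mest Y\,\mfst x\,\tilde\exists y \maj Yx\,\Phi,\\
    \Rw&: & &\forall x\,\est y\,\Phi \to \mest z\,\forall x\,\exists y \maj z\,\Phi,\\
    \Iw&: & &\mfst z\,\exists x\,\forall y \maj z\,\phi \to \exists x\,\fst y\,\phi,\\
    \IP^\omega&: & &(\mfst x\,\phi \to \mest y\,\Psi) \to \mest z\,(\mfst x\,\phi \to \tilde\exists y \maj z\,\Psi),\\
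    \Mw&: & &(\mfst x\,\phi \to \psi) \to \mest y\,(\tilde\forall x \maj y\,\phi \to \psi),\\
    \MAJ&: & &\fst x\,\est y\,(x \maj y).
  \end{align*}
  \begin{enumerate}
    \item $\IN$ is $\EHA$ with the standardness axioms, external induction and these six principles. (The disjunction principle also listed in~\cite{DG} follows from $\Iw$.)
    \item $\CN$ is $\EPA$ with the standardness axioms, external induction, $\MAJ$, and $\mAC$ and $\Rw$ for internal $\Phi$. Its logic is classical.
    \item $\CN_0$ is defined like $\CN$, but over $\EPRA$ and without external induction.
  \end{enumerate}
\end{definition}

The functional interpretations enter only through the next theorem.

\begin{theorem}[extraction~\cite{DG,FG}]\label{t:extr}
  Let $\delta$ be an internal sentence and let $\phi(\ul a,n)$ be an internal formula with no other free variables.
  \begin{enumerate}
    \item If $\IN \vdash \delta \to \mest\ul a\,\fst n\,\phi$, then there are closed monotone terms $\ul t$ such that $\EHA \vdash \delta \to \forall m\,\exists\ul a \maj \ul t\,\forall n \leq m\,\phi$.
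    \item If $\CN \vdash \fst\ul a\,\est n\,\phi$, then there is a closed monotone term $t$ such that $\EPA \vdash \forall\ul b\,\forall\ul a \maj \ul b\,\exists n \leq t\ul b\,\phi$. The same holds for $\CN_0$ and $\EPRA$.
  \end{enumerate}
\end{theorem}

Both points are the soundness theorems applied to the displayed sentences; in the first we then read $\st$ as ``true''. The soundness proof needs higher recursors and unrestricted induction only to interpret induction, so it also covers $\CN_0$ (compare~\cite{DF}).

\begin{definition}\mbox{}
  \begin{enumerate}
    \item \emph{Elementary analysis} $\EL$~\cite{Troelstra} is Heyting arithmetic with function variables $\alpha,\beta,\ldots$, $\lambda$-abstraction, primitive recursion, full induction and quantifier-free choice for numbers. In $\EL_0$ induction is restricted to quantifier-free formulas.
    \item The formulas of $\EL$ are called \emph{analytical} and denoted by $A,C$. They are also internal formulas. We obtain $A^\st$ by restricting all quantifiers of $A$ to standard objects.
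    \item $\WKL$ is weak K\"onig's lemma. The theories $\W_0$ and $\W$ are $\EL_0 + \WKL$ and $\EL + \WKL$ with classical logic.
  \end{enumerate}
\end{definition}

Thus $\W_0$ is the system $\WKL_0$ of reverse mathematics in a language with functions~\cite{Kohlenbach,Simpson}, and $\W$ is $\WKL_0$ with full induction. We recall two facts. The first comes from the model of extensional continuous functionals, and the second from the provable recursiveness of closed terms of type~$1$.

\begin{proposition}[\cite{Troelstra}]\label{p:facts}\mbox{}
  \begin{enumerate}
    \item If $\Gamma \supseteq \EL$ is a set of analytical sentences, then $\EHA + \Gamma$ is conservative over $\Gamma$.
    \item If $t$ is a closed term, then $\forall\ul n\,(t\ul n = 0)$ is equivalent in $\EHA$ to a $\Pi^0_1$ sentence of first-order arithmetic.
  \end{enumerate}
\end{proposition}

The following terminology lets us treat numbers and functions together.

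\begin{definition}
  An $r$-ary \emph{array} is a map $\mathbb N^r \to \mathbb N$. It is a number if $r = 0$, and otherwise a function, through a bijective coding of tuples. Arrays are ordered pointwise. An array is \emph{finite} if its support is finite. The letters $s,u$ range from now on over finite arrays, which we code bijectively by numbers; a $0$-ary array is its own code. The finite array $x\res n$ agrees with $x$ on the tuples whose entries are all below $n$, and is $0$ elsewhere. So $x \res n = x$ if $x$ is a number.
\end{definition}

For finite $s$, we express $s \leq x$ by a quantifier-free formula. The letters $P,Q$ denote $\Pi^0_1$ formulas, possibly with number and function parameters.

\begin{lemma}\label{l:pi}
  For every $P(\ul x)$ there is a quantifier-free formula $q_P(n,\ul z)$ such that $\EL_0$ proves the first three points below and $\EL_0 + \WKL$ proves the fourth:
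  \begin{enumerate}
    \item $q_P(n,\ul z) \wedge m \leq n \wedge \ul z \leq \ul z' \to q_P(m,\ul z')$;
    \item $P(\ul x) \to q_P(n,\ul x\res n)$;
    \item $\forall\ul s \leq \ul x\,P(\ul s) \to P(\ul x)$;
    \item $\exists\ul x \leq \ul z\,P(\ul x) \leftrightarrow \forall n\,q_P(n,\ul z)$.
  \end{enumerate}
  So, over $\EL_0 + \WKL$, the $\Pi^0_1$ formulas are closed under $\exists\ul x \leq \ul z$ and under $\vee$.
\end{lemma}

\begin{proof}
  Put $P(\ul x)$ in Kleene's normal form $\forall i\,p(i,\ul x\res i)$, where $p$ is quantifier-free and has no other occurrence of $\ul x$. Let $q_P(n,\ul z)$ express the finite search $\exists\ul s \leq \ul z\res n\,\forall i \leq n\,p(i,\ul s\res i)$. The first two points are immediate. For the third, $P(\ul x\res i)$ gives $p(i,\ul x\res i)$. In the fourth, left to right follows from the first two points. Right to left is K\"onig's lemma for a decidable tree bounded by $\ul z$, which reduces to $\WKL$ by binary coding. Finally, $P \vee Q$ is equivalent to $\exists k \leq 1\,((k = 0 \to P) \wedge (k \neq 0 \to Q))$.
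\end{proof}

\begin{lemma}\label{l:st}
  If $\EL + \WKL \vdash A$, then $\IN$ proves $A^\st$ for standard values of the free variables. The same holds for $\W$ and $\CN$, and for $\W_0$ and $\CN_0$.
\end{lemma}

\begin{proof}
  Terms with standard parameters are standard, so logic and the universal axioms relativise. Full induction becomes external induction. Quantifier-free induction follows from its internal version, since numbers below a standard number are standard. For quantifier-free choice, take a bound by $\mAC$ and search below it.

  Suppose that a standard binary tree has nodes of every standard length. By $\Iw$ there is a binary sequence whose standard initial segments all lie in the tree; classically, this instance of $\Iw$ is the contrapositive of $\Rw$. The sequence is majorised by $\lambda n.1$, so it is standard. (This argument for $\WKL$ is known~\cite{DF}.)
\end{proof}

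We abbreviate $(x \leq y)^\st$ by $x \lesssim y$. For standard $s$ and $y$, the formulas $s \lesssim y$ and $s \leq y$ are equivalent, since the support of $s$ consists of standard tuples.

\section{Traces of majorants}

\begin{definition}
  An \emph{array of type} $\sigma_1 \to \cdots \to \sigma_r \to 0$ is an $r$-ary array whose $i$th argument is read as a finite array of type $\sigma_i$. By recursion on the type we define, by closed terms, the \emph{trace} $\tr a$ of a functional $a$ and the \emph{step functional} $\hat s$ of a finite array $s$:
  \begin{equation*}
    (\tr a)(\ul u) := a\hat{\ul u}, \qquad \hat s\,\ul b := \max\{s(\ul u) : \ul u \leq \tr\ul b\}.
  \end{equation*}
  The maximum is computed over the support of $s$, with $\max\emptyset := 0$.
\end{definition}

At type~$0$ both operations are the identity, and at type~$1$ so is the trace. If $F$ is an array of type $\ul\sigma \to \tau$, then $F\ul s := \lambda\ul u.F(\ul s,\ul u)$ is an array of type $\tau$. Notice that $(\tr G)\ul s = \tr(G\hat{\ul s})$.

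The next lemma says that $\hat s$ is the least monotone functional whose trace is above~$s$.

\begin{lemma}\label{l:trace}
  Both $\EHA$ and $\EPRA$ prove, at every type:
  \begin{enumerate}
    \item $a \maj b \to \tr a \leq \tr b$;
    \item $\hat s \maj \hat s$ and $s \leq \tr\hat s$;
    \item $b \maj b \wedge s \leq \tr b \to \hat s \maj b$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We argue by simultaneous induction on the type $\ul\sigma \to 0$, using~\eqref{e:maj}.
  \begin{enumerate}
    \item We have $\hat{\ul u} \maj \hat{\ul u}$ by induction hypothesis, so $a\hat{\ul u} \leq b\hat{\ul u}$.
    \item If $\ul c \maj \ul d$, then $\tr\ul c \leq \tr\ul d$, so $\hat s\,\ul c \leq \hat s\,\ul d$. Also $\ul u \leq \tr\hat{\ul u}$, so $s(\ul u) \leq \hat s\,\hat{\ul u} = (\tr\hat s)(\ul u)$.
    \item Let $\ul c \maj \ul d$. Then $b\ul c \leq b\ul d$. The value $\hat s\,\ul c$ is either $0$ or $s(\ul u)$ for some $\ul u \leq \tr\ul c \leq \tr\ul d$. In the second case $\hat{\ul u} \maj \ul d$ by induction hypothesis, so $s(\ul u) \leq b\hat{\ul u} \leq b\ul d$.\qedhere
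  \end{enumerate}
\end{proof}

\section{The intuitionistic theory}

We first describe, within second-order arithmetic, the arrays that will turn out to lie below traces of standard majorants.

\begin{definition}
  By recursion on types, an array $x$ of type $\ul\sigma \to 0$ is \emph{tame}, written $x \in \T$, if
  \begin{equation*}
    \forall\ul y \in \T\,\exists m\,\forall\ul s \leq \ul y\,(x(\ul s) \leq m),
  \end{equation*}
  where $\ul y$ has types $\ul\sigma$. We abbreviate $\forall\ul s \leq \ul x\,(F\ul s \leq z)$ by $F[\ul x] \leq z$.
\end{definition}

At each type, $x \in \T$ is an analytical formula. Finite arrays and all arrays of types $0$ and $1$ are tame, and tameness is inherited downwards. A tame $F$ codes the lower semicontinuous operation $\ul x \mapsto \sup_{\ul s \leq \ul x} F\ul s$. Constructively this supremum need not exist, so we only speak of its upper bounds.

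\begin{definition}
  \emph{Semicontinuous analysis} $\SCA$ is $\EL + \WKL$ with the following principles, for arrays of all types:
  \begin{enumerate}
    \item \emph{Markov's principle} $\MP$: $\neg\forall n\,(\alpha n = 0) \to \exists n\,(\alpha n \neq 0)$;
    \item \emph{independence of premises} $\IP$: $(P \to \exists\ul y \in \T\,A) \to \exists\ul z \in \T\,(P \to \exists\ul y \leq \ul z\,A)$;
    \item \emph{semicontinuous choice} $\SC$:
    \begin{equation*}
      \forall\ul x \in \T\,\exists\ul y \in \T\,A \to \exists\ul F \in \T\,\forall\ul x \in \T\,\forall\ul z\,(\ul F[\ul x] \leq \ul z \to \exists\ul y \leq \ul z\,A).
    \end{equation*}
  \end{enumerate}
  The auxiliary theory $\SCA^-$ has, instead of $\SC$, the principle $\SC^-$:
  \begin{equation*}
    \forall\ul x \in \T\,\exists\ul y \in \T\,P(\ul x,\ul y) \to \exists\ul F \in \T\,\forall\ul s\,\exists\ul y \leq \ul F\ul s\,P(\ul s,\ul y).
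  \end{equation*}
\end{definition}

The principle $\SC^-$ concerns only $\Pi^0_1$ formulas and gives bounds only at finite arguments. The next lemma carries such bounds over to all tame arguments.

\begin{lemma}\label{l:sup}
  The theory $\SCA^-$ proves the following.
  \begin{enumerate}
    \item If $(x_i)_i$ is a sequence of arrays and $\forall\ul y \in \T\,\exists m\,\forall i\,\forall\ul u \leq \ul y\,(x_i(\ul u) \leq m)$, then there is a tame $z$ with $\forall i\,(x_i \leq z)$.
    \item If $F$ and $\ul x$ are tame, then there is a tame $z$ with $F[\ul x] \leq z$.
    \item If $\forall\ul s\,\exists\ul y \leq \ul F\ul s\,P(\ul s,\ul y)$ and $\ul F[\ul x] \leq \ul z$, then $\exists\ul y \leq \ul z\,P(\ul x,\ul y)$.
  \end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
  \begin{enumerate}
    \item Applied to the hypothesis, $\SC^-$ gives a tame $z$ with $x_i(\ul u) \leq z(\ul s)$ whenever $\ul u \leq \ul s$. Take $\ul u := \ul s$.
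    \item Enumerate the arrays $F\ul s$ with $\ul s \leq \ul x$. Since $F$ is tame, point~1 applies.
    \item The formula $\exists\ul y \leq \ul z\,P(\ul x,\ul y)$ is equivalent to a $\Pi^0_1$ formula, and it holds with any $\ul s \leq \ul x$ in place of $\ul x$. Apply point~3 of lemma~\ref{l:pi}.\qedhere
  \end{enumerate}
\end{proof}

\begin{theorem}[normal form theorem of $\SCA$]\label{t:nf}\mbox{}
  \begin{enumerate}
    \item Every analytical formula is equivalent in $\SCA^-$ to a formula $\exists\ul x \in \T\,P(\ul x)$ with no new free variables.
    \item The theories $\SCA^-$ and $\SCA$ have the same theorems.
  \end{enumerate}
\end{theorem}

\begin{proof}\mbox{}
  \begin{enumerate}
    \item Call a formula \emph{normal} if it has such an equivalent. Points 2 and~3 of lemma~\ref{l:sup} prove the converse of $\SC^-$, and the conclusion of $\SC^-$ is normal by lemma~\ref{l:pi}. So the normal formulas are closed under $\forall\ul x \in \T$, and obviously also under $\exists\ul x \in \T$. We proceed by induction on the formula. Atomic formulas and conjunctions are immediate.
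    \begin{description}
      \item[$\forall$, $\exists$.] Number and function quantifiers are the quantifiers over tame arrays of types $0$ and $1$.
      \item[$\vee$.] Zero arrays are tame, so $\exists\ul x \in \T\,P \vee \exists\ul y \in \T\,Q$ is equivalent to $\exists\ul x,\ul y \in \T\,(P \vee Q)$. Apply lemma~\ref{l:pi}.
      \item[$\to$.] Write $P$ as $\forall k\,p(k)$ with $p$ quantifier-free. Then
      \begin{align*}
        (\exists\ul x \in \T\,P \to \exists\ul y \in \T\,Q) &\leftrightarrow &\text{(logic, $\IP$)}\\
        \forall\ul x \in \T\,\exists\ul z \in \T\,(P \to \exists\ul y \leq \ul z\,Q) &\leftrightarrow &\text{(lemma~\ref{l:pi})}\\
        \forall\ul x \in \T\,\exists\ul z \in \T\,\forall n\,(\forall k\,p(k) \to q_Q(n,\ul z)) &\leftrightarrow &\text{($\MP$)}\\
        \forall\ul x \in \T\,\exists\ul z \in \T\,\forall n\,\exists k\,(p(k) \to q_Q(n,\ul z)) &\leftrightarrow &\text{(choice in $\EL$)}\\
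        \forall\ul x \in \T\,\exists\ul z \in \T\,\exists\gamma\,\forall n\,(p(\gamma n) \to q_Q(n,\ul z))&,
      \end{align*}
      and the last formula is normal.
    \end{description}
    \item To derive $\SC$ in $\SCA^-$, write $A$ as $\exists\ul w \in \T\,P(\ul x,\ul y,\ul w)$. From the premise, $\SC^-$ gives tame $\ul F,\ul G$ with $\forall\ul s\,\exists\ul y \leq \ul F\ul s\,\exists\ul w \leq \ul G\ul s\,P(\ul s,\ul y,\ul w)$. Let $\ul x$ be tame and $\ul F[\ul x] \leq \ul z$. Lemma~\ref{l:sup} gives a tame $\ul z'$ with $\ul G[\ul x] \leq \ul z'$, and then $\ul y \leq \ul z$ and $\ul w \leq \ul z'$ with $P(\ul x,\ul y,\ul w)$. As $\ul w$ is tame, $A$ holds.

    To derive $\SC^-$ in $\SCA$, take $\ul F$ from $\SC$ and let $\ul F'\ul s := \max_{\ul u \leq \ul s}\ul F\ul u$, a finite maximum. Then $\ul F'$ is tame and $\ul F[\ul s] \leq \ul F'\ul s$, so $\ul F'$ works.\qedhere
  \end{enumerate}
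\end{proof}

We now connect tame arrays with standard majorants.

\begin{lemma}\label{l:rep}
  The theory $\IN$ proves that every standard array $x$ satisfies
  \begin{equation*}
    (x \in \T)^\st \leftrightarrow \mest a\,(x \lesssim \tr a).
  \end{equation*}
\end{lemma}

\begin{proof}
  We argue by induction on the type, using lemma~\ref{l:trace}.
  \begin{description}
    \item[$\leftarrow$.] Let $\ul y$ be standard with $(\ul y \in \T)^\st$. By induction hypothesis $\ul y \lesssim \tr\ul b$ for some standard monotone $\ul b$. For standard $\ul s \leq \ul y$ we get $\hat{\ul s} \maj \ul b$, so $x(\ul s) \leq a\hat{\ul s} \leq a\ul b$. The number $a\ul b$ is standard.
    \item[$\rightarrow$.] If $\ul b$ is standard and monotone, then $(\tr\ul b \in \T)^\st$ by induction hypothesis. So $\mfst\ul b\,\est m\,\fst\ul s \leq \tr\ul b\,(x(\ul s) \leq m)$. By $\mAC$ there is a standard monotone $a$ for which we may take $m := a\ul b$. With $\ul b := \hat{\ul s}$ this gives $x(\ul s) \leq a\hat{\ul s}$ for all standard $\ul s$.\qedhere
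  \end{description}
\end{proof}

\begin{theorem}[soundness theorem of $\SCA$]\label{t:sound}
  For all analytical sentences $A$, if $\SCA \vdash A$, then $\IN \vdash A^\st$.
\end{theorem}

\begin{proof}
  By lemma~\ref{l:st} and theorem~\ref{t:nf}, three principles remain.
  \begin{description}
    \item[$\MP$.] From $\neg\fst n\,(\alpha n = 0)$, the principle $\Mw$ gives a standard $m$ with $\neg\forall n \leq m\,(\alpha n = 0)$. Search below $m$.
    \item[$\IP$.] Let $\Psi(\ul b)$ be $\est\ul y \lesssim \tr\ul b\,A^\st$. It is upward closed under $\maj$ by lemma~\ref{l:trace}. By lemma~\ref{l:rep} the premise gives $P^\st \to \mest\ul b\,\Psi(\ul b)$. By $\IP^\omega$ there is a standard monotone $\ul c$ with $P^\st \to \Psi(\ul c)$. Take $\ul z := \tr\ul c$.
    \item[$\SC^-$.] Let $\Psi(\ul x,\ul b)$ be $\est\ul y \lesssim \tr\ul b\,P^\st(\ul x,\ul y)$, again upward closed in $\ul b$. Let $\ul a$ be standard and monotone. For \emph{every} $\ul x$, the tuple $\min(\ul x,\tr\ul a)$ is standard, because it is majorised by $(\tr\ul a)^{\mathrm M}$ (by $\tr \ul a$ itself in the components of type~$0$). It is tame in the relativised sense by lemma~\ref{l:rep}. So the premise of $\SC^-$ and lemma~\ref{l:rep} give the first line of
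    \begin{align*}
      \mfst\ul a\,\forall\ul x\,\mest\ul b\,\Psi(\min(\ul x,\tr\ul a),\ul b) &\to &\text{($\Rw$)}\\
      \mfst\ul a\,\mest\ul b\,\forall\ul x\,\Psi(\min(\ul x,\tr\ul a),\ul b) &\to &\text{($\mAC$)}\\
      \mest\ul G\,\mfst\ul a\,\forall\ul x\,\Psi(\min(\ul x,\tr\ul a),\ul G\ul a) &\to &\text{($\ul a := \hat{\ul s}$, $\ul x := \ul s$)}\\
      \mest\ul G\,\fst\ul s\,\Psi(\ul s,\ul G\hat{\ul s})&.
    \end{align*}
    The last step uses $\ul s \leq \tr\hat{\ul s}$. Take $\ul F := \tr\ul G$. Then $(\ul F \in \T)^\st$ by lemma~\ref{l:rep}, and $\ul F\ul s = \tr(\ul G\hat{\ul s})$.\qedhere
  \end{description}
\end{proof}

For the converse we must show, without nonstandard principles, that extracted terms have tame traces. We use a logical relation in the manner of Howard's majorisability proof~\cite{Howard}.

\begin{lemma}\label{l:terms}
  For all closed terms $t$ of $\EHA$, we have $\EHA + \SCA \vdash \tr t \in \T$.
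\end{lemma}

\begin{proof}
  A \emph{family} of type $\sigma$ is an object of type $0 \to \sigma$, whose values we call its members. By recursion on types, a family $\mathcal A$ of type $\sigma_1 \to \cdots \to \sigma_r \to 0$ is \emph{limited} if, for all limited families $\mathcal B_1,\ldots,\mathcal B_r$, there is a common bound for the numbers $ab_1 \cdots b_r$ with $a \in \mathcal A$ and $b_i \in \mathcal B_i$. At each type this is a formula of $\EHA$. Subfamilies and binary unions of limited families are limited. So is $\mathcal A\mathcal B := \{ab : a \in \mathcal A,\ b \in \mathcal B\}$ when $\mathcal A$ and $\mathcal B$ are.

  First, $\{t\}$ is limited. By closure under application it suffices to check the constants. Zero, successor and the projectors are clear. For the combinator $\lambda x,y,z.xz(yz)$, its values on limited $\mathcal X,\mathcal Y,\mathcal Z$ lie in $(\mathcal X\mathcal Z)(\mathcal Y\mathcal Z)$. For a recursor $R$ and limited $\mathcal Y,\mathcal Z$, let $\mathcal R_n := \{Rkyz : k \leq n,\ y \in \mathcal Y,\ z \in \mathcal Z\}$. Then
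  \begin{equation*}
    \mathcal R_0 \subseteq \mathcal Y, \qquad \mathcal R_{n+1} \subseteq \mathcal Y \cup \mathcal Z\mathcal R_n\{0,\ldots,n\},
  \end{equation*}
  so every $\mathcal R_n$ is limited by induction on $n$. A limited family of numbers is bounded, so $\{R\}$ is limited. Simultaneous recursors are treated in the same way.

  Second, we prove two claims by simultaneous induction on the type.
  \begin{enumerate}
    \item \emph{If $x$ is tame, then $\{\hat s : s \leq x\}$ is limited.} Let $\mathcal B_1,\ldots,\mathcal B_r$ be limited. By claim~2 at the argument types, the traces of their members lie below some tame $\ul y$. Let $m$ bound $x(\ul u)$ for $\ul u \leq \ul y$. If $s \leq x$ and $b_i \in \mathcal B_i$, then $\hat s\,\ul b$ is $0$ or $s(\ul u)$ for some $\ul u \leq \tr\ul b \leq \ul y$. So $\hat s\,\ul b \leq m$.
    \item \emph{If $\mathcal A$ is limited, then there is a tame $z$ with $\tr a \leq z$ for all $a \in \mathcal A$.} Let $\ul y$ be tame. By claim~1 at the argument types, the families $\{\hat u : u \leq y_i\}$ are limited. So there is an $m$ with $(\tr a)(\ul u) = a\hat{\ul u} \leq m$ for all $a \in \mathcal A$ and $\ul u \leq \ul y$. Apply point~1 of lemma~\ref{l:sup}.
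  \end{enumerate}
  Claim~2 for $\{t\}$ gives the lemma.
\end{proof}

Our first main theorem also allows arbitrary internal axioms. They affect the standard world only through their $\Pi^0_1$ consequences.

\begin{theorem}[conservation theorem of $\IN$]\label{t:int}
  For all analytical sentences $A$,
  \begin{equation*}
    \IN \vdash A^\st \quad\text{if and only if}\quad \SCA \vdash A.
  \end{equation*}
  More generally, let $\Delta$ be a set of internal sentences and let $\Pi$ be the set of first-order $\Pi^0_1$ theorems of $\EHA + \Delta$. Then $\IN + \Delta \vdash A^\st$ if and only if $\SCA + \Pi \vdash A$.
\end{theorem}

\begin{proof}
  Right to left follows from theorem~\ref{t:sound}, since a $\Pi^0_1$ sentence implies its relativisation. For left to right, let $\exists\ul x \in \T\,P(\ul x)$ be a normal form of $A$. By theorem~\ref{t:sound}, $\IN$ proves the relativisation of this equivalence. For some finite conjunction $\delta$ of members of $\Delta$,
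  \begin{align*}
    \IN \vdash \delta \to A^\st &\ \Rightarrow &\text{(lemma~\ref{l:rep})}\\
    \IN \vdash \delta \to \mest\ul a\,\est\ul x \lesssim \tr\ul a\,P^\st(\ul x) &\ \Rightarrow &\text{(lemmas~\ref{l:pi} and~\ref{l:st})}\\
    \IN \vdash \delta \to \mest\ul a\,\fst n\,q_P(n,\tr\ul a) &\ \Rightarrow &\text{(extraction)}\\
    \EHA \vdash \delta \to \forall n\,\exists\ul a \maj \ul t\,q_P(n,\tr\ul a) &\ \Rightarrow &\text{(lemmas~\ref{l:pi} and~\ref{l:trace})}\\
    \EHA \vdash \delta \to \forall n\,q_P(n,\tr\ul t)&,
  \end{align*}
  where $\ul t$ is closed. By point~2 of proposition~\ref{p:facts}, $\EHA + \Pi$ proves $\forall n\,q_P(n,\tr\ul t)$. Now reason in $\EHA + \SCA + \Pi$. By lemma~\ref{l:pi} there is $\ul x \leq \tr\ul t$ with $P(\ul x)$. By lemma~\ref{l:terms} it is tame, so $A$ holds. Point~1 of proposition~\ref{p:facts} removes the higher types from this proof.
\end{proof}

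The following consequences place $\SCA$: it is as safe as Heyting arithmetic, it does not depend on the internal logic, and it contradicts classical analysis.

\begin{application}\label{a:int}\mbox{}
  \begin{enumerate}
    \item The theories $\SCA$ and $\mathsf{HA}$ are equiconsistent.
    \item The theory $\IN$ with excluded middle for all internal formulas proves $A^\st$ if and only if $\SCA \vdash A$.
    \item The theory $\SCA$ proves $\forall\alpha \leq 1\,\exists n\,A \to \exists m\,\forall\alpha \leq 1\,\exists n \leq m\,A$ for all $A$, and so refutes $\forall\alpha\,(\forall n\,(\alpha n = 0) \vee \exists n\,(\alpha n \neq 0))$.
  \end{enumerate}
\end{application}

\begin{proof}\mbox{}
  \begin{enumerate}
    \item A contradiction in $\SCA$ gives one in $\EHA$ by theorems~\ref{t:sound} and~\ref{t:extr}, and $\EHA$ is conservative over $\mathsf{HA}$~\cite{Troelstra}.
    \item The $\Pi^0_1$ theorems of $\EPA$ are theorems of $\mathsf{HA}$~\cite{Troelstra}. Apply theorem~\ref{t:int}.
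    \item Apply $\SC$ to $A(\min(\alpha,1),n)$ and take $m$ with $F[\lambda k.1] \leq m$. For the refutation, let $A$ be $\forall k\,(\alpha k = 0) \vee \alpha n \neq 0$, for which no $m$ works.\qedhere
  \end{enumerate}
\end{proof}

\section{The classical theory}

In $\CN$ monotone choice is available only for internal formulas, and in $\W$ we do not have lemma~\ref{l:sup}. So we replace tameness by majorisability in a suitable model. The model is obtained by carrying out Bezem's construction~\cite{Bezem} on Kleene's associates.

\begin{definition}
  Let $\M$ be a model of $\W_0$. A \emph{code} of type $0$ is a number of $\M$. A code of any other type is a function of $\M$, acting on codes by Kleene's partial continuous application~\cite{Troelstra}. By recursion on types, for codes $a,b$ of type $\ul\sigma \to 0$:
  \begin{enumerate}
    \item $a$ is \emph{extensional} if $a\ul c$ and $a\ul d$ are defined and equal whenever $\ul c \approx \ul d$;
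    \item $a \preceq b$ if both are extensional, and $a\ul c \leq b\ul d$ and $b\ul c \leq b\ul d$ whenever $\ul c \preceq \ul d$;
    \item $a \in D$ if $a \preceq b$ for some $b$;
    \item $a \approx b$ if $a,b \in D$ and $a\ul c = b\ul c$ for all $\ul c \in D$.
  \end{enumerate}
  The type structure $\M^\omega$ is $D$ modulo $\approx$.
\end{definition}

A code only has to be defined on arguments that have a majorant. This is what makes the third point below true.

\begin{lemma}\label{l:model}\mbox{}
  \begin{enumerate}
    \item $\M^\omega$ is a model of $\EPRA$ in which every object has a majorant. If $\M \models \W$, then $\M^\omega \models \EPA$.
    \item Analytical formulas have the same truth value in $\M$ and in $\M^\omega$.
    \item Let $\psi(\ul a,n)$ be quantifier-free, with parameters, and downward closed in $\ul a$ under $\maj$. If $\M^\omega \models \tilde\forall\ul a\,\exists n\,\psi(\ul a,n)$, then $\M^\omega \models \tilde\exists G\,\forall\ul a\,\psi(\ul a,G\ul a)$.
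  \end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
  \begin{enumerate}
    \item Each type has a code for zero in $D$, and $a \preceq b$ implies $b \preceq b$. It follows from the definition that application is defined on $D$ and preserves $\preceq$ and $\approx$. So $\M^\omega$ is an extensional applicative structure, and by~\eqref{e:maj} its relation $\maj$ is $\preceq$.

    Interpret the constants by their usual associates. As application preserves $\approx$ and $\preceq$, the combinators are extensional and majorise themselves. So does the successor. For a recursor, induction on $n$ in $\M$ gives $Rn \preceq Rn$ in the same way. Hence $R$ is majorised by a code for $(n,\ul c) \mapsto \max_{i \leq n} Ri\ul c$. For the recursor of type~$0$ we can fix the arguments first. The recursion is then a primitive recursion on functions of $\M$ and the induction is quantifier-free.

    A quantifier-free formula with parameters has a characteristic function in $\M$, so quantifier-free induction holds. Any formula about $\M^\omega$ translates into an analytical formula about $\M$, so full induction holds if $\M \models \W$.
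    \item Each function $f$ of $\M$ has a code, which is majorised by a code of $f^{\mathrm M}$. Conversely, each member of $D$ of type~$1$ defines a function of $\M$.
    \item Every $\ul a$ has a monotone majorant, so by downward closure there is a least $n$ with $\psi(\ul a,n)$. The search for it is a partial continuous operation on codes, so it has a code $G$, which is extensional. By downward closure again, $\ul a \preceq \ul b$ implies $G\ul a \leq G\ul b$. So $G \preceq G$.\qedhere
  \end{enumerate}
\end{proof}

\begin{theorem}[normal form theorem of $\CN_0$]\label{t:nfcl}
  For every analytical formula $A$ there is a $\Pi^0_1$ formula $P(\ul x)$, with no other new free variables, such that
  \begin{enumerate}
    \item $\M^\omega \models A \leftrightarrow \tilde\exists\ul a\,\exists\ul x \leq \tr\ul a\,P(\ul x)$ for every model $\M$ of $\W_0$;
    \item $\CN_0 \vdash A^\st \leftrightarrow \mest\ul a\,\est\ul x \lesssim \tr\ul a\,P^\st(\ul x)$ for standard values of the free variables.
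  \end{enumerate}
\end{theorem}

\begin{proof}
  We prove both points together by induction on $A$, written with $\wedge$, $\exists$ and $\neg$. We use the notation of the first point. For the second, restrict all quantifiers to standard objects, except those inside $\maj$, and use lemma~\ref{l:st}. Atomic formulas and conjunctions are immediate.
  \begin{description}
    \item[$\exists$.] We have $n \leq \tr n$ and $\alpha \leq \tr\alpha^{\mathrm M}$, so the quantified variable can be added to $\ul x$.
    \item[$\neg$.] Let $\ul x$ have types $\ul\sigma$, and let $F$ and $G$ have type $\ul\sigma \to 0$. It suffices to prove
    \begin{equation}\label{e:neg}
      \neg\tilde\exists\ul a\,\exists\ul x \leq \tr\ul a\,P(\ul x) \ \leftrightarrow\ \tilde\exists G\,\exists F \leq \tr G\,\forall\ul s\,\neg q_P(F\ul s,\ul s).
    \end{equation}

    Assume the left side. By lemma~\ref{l:pi}, $\tilde\forall\ul a\,\exists n\,\neg q_P(n,\tr\ul a)$. The matrix is upward closed in $n$ and downward closed in $\ul a$. So there is a monotone $G$ with $\tilde\forall\ul a\,\neg q_P(G\ul a,\tr\ul a)$, by lemma~\ref{l:model} in $\M^\omega$ and by $\mAC$ in $\CN_0$. Since $\ul s \leq \tr\hat{\ul s}$, we get $\neg q_P(G\hat{\ul s},\ul s)$ for all $\ul s$. Take $F := \tr G$.

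    Assume the right side, and suppose that $\ul a$ is monotone, $\ul x \leq \tr\ul a$ and $P(\ul x)$. Let $n := G\ul a$ and $\ul s := \ul x\res n$. By lemma~\ref{l:trace}, $\hat{\ul s} \maj \ul a$, so $F\ul s \leq G\hat{\ul s} \leq n$. By lemma~\ref{l:pi} we have $q_P(n,\ul s)$ and hence $q_P(F\ul s,\ul s)$, a contradiction.\qedhere
  \end{description}
\end{proof}

The third point of our second main theorem is the form needed for transfer.

\begin{theorem}[conservation theorem of $\CN$]\label{t:cl}\mbox{}
  \begin{enumerate}
    \item For all analytical sentences $A$,
    \begin{equation*}
      \CN_0 \vdash A^\st \ \Leftrightarrow\ \W_0 \vdash A, \qquad\qquad \CN \vdash A^\st \ \Leftrightarrow\ \W \vdash A.
    \end{equation*}
    \item Let $\Delta$ be a set of internal sentences and let $\Pi$ be the set of first-order $\Pi^0_1$ theorems of $\EPA + \Delta$. Then $\CN + \Delta \vdash A^\st$ if and only if $\W + \Pi \vdash A$.
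    \item Let $\phi(\ul\alpha)$ be internal and $A(\ul\alpha)$ analytical, with no other free variables. If $\CN \vdash \fst\ul\alpha\,(\phi \to A^\st)$, then $\M^\omega \models \forall\ul\alpha\,(\phi \to A)$ for all $\M \models \W$. The same holds for $\CN_0$ and $\W_0$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We begin with point~3. Let $P$ be given by theorem~\ref{t:nfcl} for $\neg A$. By that theorem and lemmas~\ref{l:pi} and~\ref{l:st},
  \begin{equation*}
    \CN \vdash \fst\ul\alpha,\ul a\,\est n\,(\phi \wedge \ul a \maj \ul a \to \neg q_P(n,\tr\ul a)).
  \end{equation*}
  By extraction there is a closed monotone term $t$ with
  \begin{equation}\label{e:t}
    \EPA \vdash \ul\alpha \maj \ul\beta \wedge \phi \wedge \ul a \maj \ul a \to \neg q_P(t\ul\beta\ul a,\tr\ul a).
  \end{equation}
  This holds in $\M^\omega$, where every $\ul\alpha$ has a majorant. So, if $\phi(\ul\alpha)$ holds there, then by lemma~\ref{l:pi} there are no monotone $\ul a$ and $\ul x \leq \tr\ul a$ with $P(\ul x)$. By theorem~\ref{t:nfcl}, $\neg A(\ul\alpha)$ fails in $\M^\omega$. For $\CN_0$ and $\W_0$, replace $\EPA$ by $\EPRA$.

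  In points 1 and~2, right to left follows from lemma~\ref{l:st} and the fact that a $\Pi^0_1$ sentence implies its relativisation. In point~1, left to right follows from point~3, lemma~\ref{l:model} and the completeness theorem.

  For left to right in point~2, we have~\eqref{e:t} with $\ul\alpha$ empty and $\phi$ a conjunction of members of $\Delta$. Taking $\ul a := \hat{\ul s}$, we see that $\EPA + \Delta$ proves $\forall\ul s\,\neg q_P(t\hat{\ul s},\ul s)$. By proposition~\ref{p:facts}, this sentence holds in $\M^\omega$ whenever $\M \models \W + \Pi$. Then $G := t$ and $F := \tr t$ witness the right side of~\eqref{e:neg}. So $\neg A$ fails in $\M^\omega$, and $A$ holds in $\M$.
\end{proof}

Theorem~\ref{t:cl} lifts conservation results about extensions of $\WKL_0$ to nonstandard arithmetic. We state the general principle and two instances.

\begin{application}\mbox{}
  \begin{enumerate}
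    \item For every set $\Gamma$ of analytical sentences, $\CN_0 + \Gamma^\st \vdash A^\st$ if and only if $\W_0 + \Gamma \vdash A$. The same holds for $\CN$ and $\W$. In particular, $\CN$ is consistent with the relativisations of all true analytical sentences.
    \item For $\Pi^1_1$ sentences $A$, $\CN_0 \vdash A^\st$ if and only if $\mathsf{RCA}_0 \vdash A$. For first-order sentences $A$, $\CN_0 \vdash A^\st$ if and only if $\mathsf I\Sigma_1 \vdash A$.
    \item Let $\mathsf{RT}^2_2$ be Ramsey's theorem for pairs and two colours. For first-order $\Pi^0_3$ sentences $A$, $\CN_0 + (\mathsf{RT}^2_2)^\st \vdash A^\st$ if and only if $\mathsf I\Sigma_1 \vdash A$.
  \end{enumerate}
\end{application}

\begin{proof}
  Point~1 is theorem~\ref{t:cl} and the deduction theorem. For point~2, use Harrington's theorem that $\WKL_0$ is $\Pi^1_1$ conservative over $\mathsf{RCA}_0$, whose first-order part is $\mathsf I\Sigma_1$~\cite[chapter~IX]{Simpson}. For point~3, use Patey and Yokoyama's theorem that $\WKL_0 + \mathsf{RT}^2_2$ is $\Pi^0_3$ conservative over $\mathsf I\Sigma_1$~\cite{PY}.
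\end{proof}

\section{Transfer}

Transfer with standard function parameters fails already for $\forall n\,(\alpha n = 0)$, because a binary sequence whose first $1$ is at a nonstandard place is standard~\cite{FG,DG}. Two remedies have been considered for the theories based on finiteness rather than majorisability:
\begin{enumerate}
  \item restricting the parameters, as Van den Berg and Sanders do~\cite{BS};
  \item replacing the axioms by rules, as Van den Berg, Briseid and Safarik do~\cite{BBS}.
\end{enumerate}
We determine what each remedy gives for analytical formulas in the presence of majorisability.

\begin{definition}\mbox{}
  \begin{enumerate}
    \item \emph{Sentence transfer} $\mathsf T_{\mathrm s}$ is $C \leftrightarrow C^\st$ for all analytical sentences $C$.
    \item \emph{Numerical transfer} $\mathsf T_{\mathrm n}$ is $\fst n\,(C(n) \leftrightarrow C^\st(n))$ for all analytical $C$ with at most $n$ free.
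    \item \emph{Parameter-free comprehension} $\mathsf{CA}^-$ is $\exists\alpha\,\forall n\,(\alpha n = 0 \leftrightarrow C(n))$ for the same formulas $C$.
    \item The \emph{transfer rules} infer each of $C$ and $C^\st$ from the other, for analytical sentences $C$.
  \end{enumerate}
\end{definition}

\begin{theorem}\label{t:transfer}
  Let $A$ be an analytical sentence.
  \begin{enumerate}
    \item $\CN + \mathsf T_{\mathrm s} \vdash A$ if and only if $\W \vdash A$.
    \item $\CN + \mathsf T_{\mathrm n} \vdash A$ if and only if $\W + \mathsf{CA}^- \vdash A$.
    \item The least extension of $\IN$ closed under the transfer rules is $\IN + \SCA$, with $\SCA$ read as a set of internal axioms. It is consistent, and it proves $A$ if and only if $\SCA \vdash A$.
  \end{enumerate}
\end{theorem}

\begin{proof}\mbox{}
  \begin{enumerate}
    \item Right to left follows from lemma~\ref{l:st}. Conversely, suppose that $\CN$ proves $A$ from the instances of $\mathsf T_{\mathrm s}$ for $C_1,\ldots,C_k$, and that $\M \models \W + \neg A$. Let $C$ be the conjunction of $\neg A$ and of those sentences among the $C_i$ and $\neg C_i$ that hold in $\M$. Then $C \wedge C^\st$ implies $\neg A$ and the $k$ instances. So $\CN \vdash C \to (\neg C)^\st$. By point~3 of theorem~\ref{t:cl}, $C \to \neg C$ holds in $\M$, a contradiction.
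    \item By internal induction, for each $m$ there is a binary $\alpha$ with $\forall n \leq m\,(\alpha n = 0 \leftrightarrow C(n))$. By the contrapositive of $\Rw$, one binary $\alpha$ works for all standard $n$. It is standard, so $\mathsf T_{\mathrm n}$ gives $(\mathsf{CA}^-)^\st$. With lemma~\ref{l:st} and $\mathsf T_{\mathrm s}$, this proves right to left.

    Conversely, suppose that $\CN$ proves $A$ from the instances of $\mathsf T_{\mathrm n}$ for $C_1,\ldots,C_k$, and that $\M \models \W + \mathsf{CA}^- + \neg A$. Let
    \begin{equation*}
      C(\ul\alpha) :\equiv \neg A \wedge \bigwedge_{i=1}^k \forall n\,(\alpha_i n = 0 \leftrightarrow C_i(n)).
    \end{equation*}
    As before, $\CN \vdash \fst\ul\alpha\,(C \to (\neg C)^\st)$. By point~3 of theorem~\ref{t:cl}, $\M \models \forall\ul\alpha\,\neg C$, which contradicts the choice of $\M$.
    \item By theorem~\ref{t:sound}, every extension of $\IN$ closed under the rules contains $\SCA$. If $\SCA \vdash A$, then $\IN + \SCA$ proves both $A$ and $A^\st$. If $\IN + \SCA \vdash A$, then $\EHA + \SCA \vdash A$ by extraction with $\ul a$ empty, so $\SCA \vdash A$ by proposition~\ref{p:facts}. If $\IN + \SCA \vdash A^\st$, apply theorem~\ref{t:int} with $\Delta := \SCA$. By proposition~\ref{p:facts} the set $\Pi$ consists of theorems of $\SCA$, so again $\SCA \vdash A$. Hence $\IN + \SCA$ is closed under both rules. It is consistent by application~\ref{a:int}.\qedhere
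  \end{enumerate}
\end{proof}

\section{The standard interpretations}

Let $\mathsf{IB}$ be Ferreira and Oliva's theory $\mathsf{HA}^\omega_\unlhd$ with its characteristic principles~\cite{FO}, and let $\mathsf{CB}$ be Ferreira's theory $\mathsf{PA}^\omega_\unlhd$ with its characteristic principles~\cite{Ferreira}. They have no predicate $\st$. Instead they have a primitive relation $\unlhd$, to which monotonicity and bounded quantifiers refer. We use the following facts from those two articles.
\begin{enumerate}
  \item The relation $\unlhd$ satisfies the left to right direction of~\eqref{e:maj}, and $a \unlhd b$ implies $b \unlhd b$. The right to left direction is available as a rule, in which a bounded side hypothesis is allowed.
  \item Both theories prove $\WKL$ and monotone choice for bounded formulas. Moreover, $\mathsf{IB}$ proves $\mAC$, $\IP^\omega$ and $\Mw$ with $\st$ erased, $\unlhd$ for $\maj$ and ``bounded'' for ``internal''. It also proves bounded collection, $\forall x \unlhd c\,\exists y\,\Phi \to \tilde\exists b\,\forall x \unlhd c\,\exists y \unlhd b\,\Phi$, for monotone $c$ and all $\Phi$.
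  \item The soundness theorems, followed by the replacement of $\unlhd$ by $\maj$, give theorem~\ref{t:extr} for $\mathsf{IB}$ and $\mathsf{CB}$, with $\st$ erased, $\delta$ absent and $\phi$ bounded.
\end{enumerate}

\begin{theorem}\label{t:standard}
  For all analytical sentences $A$:
  \begin{enumerate}
    \item $\mathsf{IB} \vdash A$ if and only if $\SCA \vdash A$;
    \item $\mathsf{CB} \vdash A$ if and only if $\W \vdash A$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Lemma~\ref{l:trace} holds in $\mathsf{HA}^\omega_\unlhd$ with $\unlhd$ for $\maj$. Indeed, its proof uses the right to left direction of~\eqref{e:maj} twice, once with no hypothesis and once with the quantifier-free hypothesis $b \unlhd b \wedge s \leq \tr b$, and the rule covers both uses. The rule also gives $\alpha^{\mathrm M} \unlhd \alpha^{\mathrm M}$, and $s \unlhd (\tr\hat s)^{\mathrm M}$ when $s$ is viewed as a function. Monotone choice gives quantifier-free choice for numbers, so both theories contain $\EL + \WKL$.
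  \begin{enumerate}
    \item Erase $\st$ and replace $\maj$ by $\unlhd$ in the proofs of lemma~\ref{l:rep} and theorem~\ref{t:sound}. Only the case of $\SC^-$ needs a change. There we replace $\forall\ul x$ by $\forall\ul x \unlhd (\tr\ul a)^{\mathrm M}$ (with the bound $\tr\ul a$ in the components of type~$0$) and $\Rw$ by bounded collection. The instance $\ul a := \hat{\ul s}$, $\ul x := \ul s$ is still allowed. We may replace $\min(\ul s,\tr\hat{\ul s})$ by $\ul s$, since analytical formulas are provably extensional in $\EL$. So $\mathsf{IB} \vdash \SCA$.

    Conversely, if $\mathsf{IB} \vdash A$, then $\mathsf{IB} \vdash \tilde\exists\ul a\,\forall n\,q_P(n,\tr\ul a)$ as in the proof of theorem~\ref{t:int}. Extraction takes us to $\EHA$, and the rest of that proof applies unchanged.
    \item The proof of point~2 of theorem~\ref{t:nfcl} uses only $\W_0$, lemma~\ref{l:trace}, the monotonicity of $\alpha^{\mathrm M}$, the left to right direction of~\eqref{e:maj}, and monotone choice for a quantifier-free formula. So it works in $\mathsf{CB}$ with the same formulas $P$. If $\mathsf{CB} \vdash A$, then extraction gives~\eqref{e:t} with $\ul\alpha$ and $\phi$ absent. As in the proof of theorem~\ref{t:cl}, $A$ holds in every model of $\W$. The other direction holds because $\mathsf{CB}$ contains~$\W$.\qedhere
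  \end{enumerate}
\end{proof}

\end{document}
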